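\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\arXiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Exts}{\operatorname{{\mathcal E}xt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sM}{\overline{\mathcal{M}}}
\newcommand{\oM}{\overline{M}}
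\def\bibaut#1{{\sc #1}}

\begin{document}

\title{A short proof of the rigidity of moduli of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fantechi and Massarenti proved that $\oM_{0,n}$ is rigid over every field and that, in characteristic zero, the coarse moduli space $\oM_{g,n}$ is rigid for $g+n>4$, while $\oM_{1,2}$ has a smooth six-dimensional space of deformations. We give a simpler proof.

The genus zero case is read off from the Kodaira--Spencer isomorphism of the universal curve. The same computation shows that the stack $\sM_{g,n}$ is rigid in every characteristic when $n\geq 3$. For the coarse space we restrict a local cohomology class to the complete curves obtained by moving a node, so the types of the singularities never have to be determined. Finally, we compute $\Aut(\oM_{0,n})$ over any field without lifting to characteristic zero.
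\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\sM_{g,n}$ be the stack of stable $n$-pointed curves of genus $g$ over a field $K$, and let $\oM_{g,n}$ be its coarse moduli space. M. Kapranov predicted that the stack is \emph{rigid}, meaning that all its infinitesimal deformations are trivial. P. Hacking confirmed this in characteristic zero, and also showed that outside four cases the locally trivial deformations of $\oM_{g,n}$ are trivial \cite[Theorems 2.1, 2.3]{Hac}.

B. Fantechi and A. Massarenti then treated genus zero in all characteristics, and arbitrary deformations of the coarse space. Our purpose is to give a simpler proof of their rigidity theorem, which reads as follows \cite[Theorems 2, 3.1]{FM}.

\begin{theoremn}\label{main}
Over any field we have $H^i(\oM_{0,n},T_{\oM_{0,n}})=0$ for all $n\geq 3$ and $i\geq 0$ with $(n,i)\neq(4,0)$. In particular $\oM_{0,n}$ is rigid. Over an algebraically closed field of characteristic zero:
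\begin{itemize}
\item[-] the stack $\sM_{g,n}$ is rigid;
\item[-] the locally trivial deformations of $\oM_{g,n}$ are trivial if $g+n\geq 4$, and $\oM_{g,n}$ is rigid if $g+n>4$;
\item[-] the locally trivial deformations of $\oM_{1,2}$ are trivial, and its Kuranishi family has a smooth base of dimension six and a smooth general fiber.
\end{itemize}
\end{theoremn}

The statement on the stack is Hacking's theorem, which \cite{FM} takes as an input. We take it as an input for $n\leq 2$ only. No result of \cite{FM} is used.

In Section \ref{univ} we compute the direct images of two vector bundles under a forgetful map. In genus zero they all vanish, and in Section \ref{zero} the rigidity of $\oM_{0,n}$ follows at once. The proof in \cite{FM} instead goes through all the boundary divisors and Kapranov's blow-up construction. A few more lines show that $\sM_{g,n}$ is rigid over any field for $n\geq 3$. To our knowledge this is new when the genus and the characteristic are both positive.

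In Section \ref{ell} we handle $\oM_{1,2}$ as the coarse space of a $\PP^1$-bundle. Section \ref{coarse} deals with $\oM_{g,n}$. Here the proof in \cite{FM}, which is also the basis of \cite{FM2}, lists the codimension two singularities, computes $\Exts^1(\Omega,\cO)$ for each type by resolutions and degenerations to the normal cone, and applies Kodaira vanishing. We keep its guiding idea, that the positivity of the psi-classes prevents the singularities from deforming. We implement it by one argument that does not depend on the type of the singularity, and that only needs the degree of a psi-class on a curve.

The main application of rigidity in \cite{FM} is the following result.

\begin{theoremn}\label{aut}
Over any field, $\Aut(\oM_{0,n})\cong S_n$ for $n\geq 5$.
\end{theoremn}

It is obtained there by lifting automorphisms over the Witt vectors and invoking the theorem of A. Bruno and M. Mella \cite{BM} in characteristic zero. In Section \ref{auto} we prove it directly, using neither. The statements on automorphisms in positive genus collected in \cite[Theorem 1]{FM} go back to \cite{Ma} and do not rest on rigidity, and we do not revisit them.

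\section{The tangent bundle of the universal curve}\label{univ}

In this section and the next $K$ is any field. We write $T$ for the tangent bundle when the space is clear. The forgetful map $\pi:\sM_{g,n+1}\to\sM_{g,n}$ is the universal curve. Let $\Sigma$ be the union of its disjoint sections $\Sigma_1,\dots,\Sigma_n$. The conormal bundle of $\Sigma_i\cong\sM_{g,n}$ is $\psi_i$, so on $\sM_{g,n+1}$ we have an exact sequence
\begin{equation}\label{log}
0\to T(-\log\Sigma)\to T\to\bigoplus_{i=1}^n\psi_i^\vee\to 0,
\end{equation}
whose $i$-th summand is a line bundle on $\Sigma_i$. We will use the standard identities on $\sM_{g,n+1}$, see \cite{Kn}, \cite{ACG}:
\begin{equation}\label{psi}
\psi_i\cong(\pi^*\psi_i)(\Sigma_i)\quad\text{for } i\leq n,\qquad \psi_{n+1}\cong\omega_\pi(\Sigma).
\end{equation}
Let $Q=R^1\pi_*\cO$ be the dual of the Hodge bundle. It has rank $g$ and is compatible with pull-back by forgetful maps.

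\begin{Lemma}\label{push}
For $i\leq n$ we have
$$
\begin{array}{ll}
\pi_*T(-\log\Sigma)=0,\qquad & R^1\pi_*T(-\log\Sigma)\cong T_{\sM_{g,n}}\otimes Q,\\[2pt]
\pi_*\psi_i^\vee=0, & R^1\pi_*\psi_i^\vee\cong\psi_i^\vee\otimes Q.
\end{array}
$$
\end{Lemma}
\begin{proof}
Let $C$ be a geometric fiber of $\pi$, with marked points $\Sigma_C$. Let $V$ be the tangent space of $\sM_{g,n}$ at $[C]$, and set $A=T(-\log\Sigma)_{|C}$. The sequence
$$0\to V^\vee\otimes\cO_C\to A^\vee\to\Omega_C(\Sigma_C)\to 0$$
is exact. On the left this holds because $C$ is reduced and $\pi$ is smooth at its generic points. The group $\Ext^j(\Omega_C(\Sigma_C),\cO_C)$ vanishes for $j=0$ by stability, and for $j=2$ because $C$ is a nodal curve \cite[Section 1]{DM}. Applying $\Hom(-,\cO_C)$ therefore gives
$$0\to H^0(C,A)\to V\xrightarrow{\ \kappa\ }\Ext^1(\Omega_C(\Sigma_C),\cO_C)\to H^1(C,A)\to V\otimes H^1(C,\cO_C)\to 0.$$
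Here $\kappa$ is the Kodaira--Spencer map, which is bijective since the family is universal. Thus $H^0(C,A)=0$, and $d\pi$ induces an isomorphism $H^1(C,A)\cong V\otimes H^1(C,\cO_C)$. The first line follows by cohomology and base change.

Since $\pi_*\cO\to\pi_*\cO_{\Sigma_i}$ is an isomorphism, we have $\pi_*\cO(-\Sigma_i)=0$ and $R^1\pi_*\cO(-\Sigma_i)\cong Q$. The second line follows from (\ref{psi}) and the projection formula.
\end{proof}

This description of $\kappa$ also appears in the proof of \cite[Lemma 3.1]{Hac}, where it serves to study the tangent bundle of the base. The shortcut comes from applying it to the total space. Pushing psi-classes forward along $\pi$ is a familiar device, see for instance \cite{Le}.

\section{Rigidity over an arbitrary field}\label{zero}

A smooth variety or Deligne--Mumford stack is rigid when $H^1(T)=0$.

\begin{Theorem}\label{g0}
If $(n,i)\neq(4,0)$ then $H^i(\oM_{0,n},T)=0$.
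\end{Theorem}
\begin{proof}
As $\oM_{0,3}$ is a point and $\oM_{0,4}\cong\PP^1$, we may assume $n\geq 5$. In genus zero $Q=0$. By Lemma \ref{push} and the Leray spectral sequence, $T(-\log\Sigma)$ has no cohomology on $\oM_{0,n}$. Likewise $\psi_j^\vee$ has no cohomology on $\oM_{0,n-1}$, as we see by forgetting a point other than the $j$-th. We conclude by (\ref{log}).
\end{proof}

\begin{Proposition}\label{stack}
If $n\geq 3$ then $H^1(\sM_{g,n},T)=0$ for every $g$.
\end{Proposition}
\begin{proof}
We may assume $g\geq 1$. First we note that
\begin{equation}\label{neg}
H^0(\sM_{g,n-2},\psi_i^\vee\otimes Q)=0.
\end{equation}
On $\sM_{1,1}$ this bundle is $\psi_1^{-2}$, which has negative degree. In the other cases we may forget the $i$-th point, and on a general fiber $Q$ is trivial while $\psi_i$ has positive degree by (\ref{psi}).

By Lemma \ref{push} and (\ref{neg}) we get $H^1(\sM_{g,n-1},\psi_1^\vee)=0$, and by symmetry the same holds for every $\psi_i^\vee$. Next, tensor the sequence (\ref{log}) on $\sM_{g,n-1}$ with $Q$. Its left term has no sections by Lemma \ref{push}, and its right term has none by (\ref{neg}). Hence, by Lemma \ref{push} again,
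$$H^1(\sM_{g,n},T(-\log\Sigma))\cong H^0(\sM_{g,n-1},T\otimes Q)=0.$$
So both outer terms of the sequence (\ref{log}) on $\sM_{g,n}$ have vanishing $H^1$.
\end{proof}

In characteristic zero $H^1(\sM_{g,n},T)=0$ holds for $n\leq 2$ as well, by \cite[Theorem 2.1]{Hac}.

\section{The Kuranishi family of $\oM_{1,2}$}\label{ell}

In this section and the next $K$ is algebraically closed of characteristic zero. The first order deformations of a normal variety $X$ form the middle term of the exact sequence
\begin{equation}\label{ltg}
0\to H^1(X,T_X)\to\Ext^1(\Omega_X,\cO_X)\to H^0(X,\Exts^1(\Omega_X,\cO_X)),
\end{equation}
and the locally trivial ones form the left term. We need two classical facts on surfaces.
\begin{itemize}
\item[-] If $X$ is a normal projective surface and $H^2(X,T_X)=0$, the map from the deformation functor of $X$ to the product of those of its singular points is smooth \cite[Proposition 6.4]{Wa}.
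\item[-] The miniversal deformations of an $A_k$ singularity and of the cone over the twisted cubic have smooth general fibers, and smooth bases of dimension $k$ and $2$ respectively \cite{Ar}, \cite[Section 8]{Pi}.
\end{itemize}
Let $\cP(c,d)$ be the quotient stack of $\mathbb{A}^2\setminus\{0\}$ by $\mathbb{G}_m$ acting with weights $c,d$. Its tangent bundle is $\cO(c+d)$, and
\begin{equation}\label{wpl}
H^0(\cP(c,d),\cO(k))=0\ \text{ for } k<0,\qquad H^1(\cP(c,d),\cO(k))=0\ \text{ for } k>-c-d.
\end{equation}
As in \cite{Ma} and \cite{FM}, we start from the family of projective cubics $y^2=x^3+ax+b$ over $\mathbb{A}^2\setminus\{0\}$, on which $\mathbb{G}_m$ acts with weights $(4,6,2,3)$ on $(a,b,x,y)$. The quotient stack of the base is $\sM_{1,1}=\cP(4,6)$, with $\psi_1=\cO(1)$, and that of the total space is $\sM_{1,2}$.

\begin{Theorem}\label{m12}
We have $H^1(\oM_{1,2},T)=0$. The Kuranishi family of $\oM_{1,2}$ has a smooth base of dimension six and a smooth general fiber.
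\end{Theorem}
\begin{proof}
The element $-1\in\mathbb{G}_m$ acts by $y\mapsto-y$. Dividing by it first, we obtain $(\mathbb{A}^2\setminus\{0\})\times\PP^1$, with a residual action of weights $(2,3,1)$ on $(a,b,x)$. So $\oM_{1,2}$ is the coarse space of the $\PP^1$-bundle
$$p:\mathcal{X}=\PP(\cO\oplus\cO(1))\to\cP(2,3).$$
The points of $\mathcal{X}$ with non-trivial stabilizer are the four points where $ab=0$ and $x\in\{0,\infty\}$. For $b=0$ the group $\mu_2$ acts on the local coordinates $(b,x^{\pm1})$ with weights $(1,1)$, giving two $A_1$ singularities. For $a=0$ the group $\mu_3$ acts on $(a,x^{\pm1})$ with weights $(2,\pm1)$, giving an $A_2$ singularity and a cone over the twisted cubic.

Since $\mathcal{X}\to\oM_{1,2}$ is an isomorphism in codimension one, $T_{\oM_{1,2}}$ is the direct image of $T_{\mathcal{X}}$ and has the same cohomology. Now $R^1p_*T_{\mathcal{X}}=0$, and
$$0\to\cO(-1)\oplus\cO\oplus\cO(1)\to p_*T_{\mathcal{X}}\to\cO(5)\to 0.$$
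By (\ref{wpl}) we get $H^1(\oM_{1,2},T)=H^2(\oM_{1,2},T)=0$. The map from global to local deformations is thus smooth, and by (\ref{ltg}) it is bijective on tangent spaces. So the Kuranishi space is the product of the four local bases. It is smooth of dimension $1+1+2+2$, and the general fiber is smooth.
\end{proof}

\section{On the rigidity of the coarse moduli space $\oM_{g,n}$}\label{coarse}

By Theorem \ref{g0} we may assume $g\geq 1$. Write $q:\cM\to M$ for $\sM_{g,n}\to\oM_{g,n}$. \'Etale locally at a curve $C$ this is the map $[V/G]\to V/G$, where $G=\Aut(C)$ acts linearly on the tangent space $V$. We call this a \emph{chart} at $C$. The functor $q_*$ takes invariants, so it is exact and preserves cohomology.

Recall that the map $\sM_{g_1,n_1+1}\times\sM_{g_2,n_2+1}\to\cM$ gluing the last marked points is unramified, with normal bundle $\psi_{n_1+1}^\vee\boxtimes\psi_{n_2+1}^\vee$ \cite[Lemma 4.2]{Hac}.

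\subsection{Curves with automorphisms}
Everything we need comes from one dimension count of a classical kind. Finer classifications can be found in \cite{HM}, \cite{Co} and \cite{OS}.

\begin{Lemma}\label{count}
In $M_{g,n+m}$, with $g\geq 0$, consider the curves having a non-trivial automorphism which fixes the first $n$ points and permutes the other $m$. They form a locus of codimension at least $g+n+\frac{m}{2}-2$.
\end{Lemma}
\begin{proof}
We may assume that the automorphism has prime order $p$. Let $r$ be the number of its fixed points and $h$ the genus of the quotient. Then $2h-2+r\geq 0$, and the Riemann--Hurwitz formula gives
$$2g-2=2h-2+(p-1)(2h-2+r)\geq 4h-4+r.$$
Hence $3h-3+r\leq 2g-1$. Mark the quotient with the $r$ branch points and with the images of the non-fixed marked points, which are at most $m/2$. This stable pointed curve determines the original one up to finitely many choices. So the locus has dimension at most $2g-1+m/2$, inside a space of dimension $3g-3+n+m$.
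\end{proof}

We say that a component of a stable curve has \emph{type} $(g',n',m')$ if its normalization has genus $g'$, $n'$ marked points and $m'$ points lying over nodes. Its \emph{weight} is $g'+n'+m'/2$. By the genus formula, the weights of a curve with $c$ components add up to $g+n+c-1$.

An \emph{elliptic tail} is an unmarked component of arithmetic genus one meeting the rest of the curve in one point. Its involution fixing that point, extended by the identity, is a \emph{tail involution}. Let $\Delta\subset\cM$ be the divisor of curves with an elliptic tail.

\begin{Lemma}\label{strata}
Let $C$ be a general curve of a given topological type with $\delta\leq 2$ nodes. If $g+n\geq\delta+3$ then $\Aut(C)$ is generated by tail involutions.
\end{Lemma}
\begin{proof}
Let $\sigma\in\Aut(C)$. Since $c\leq\delta+1$, the weights add up to more than $2c$, so some component has weight greater than $2$. This component is marked or has moduli. As $C$ is general, $\sigma$ preserves it, and $\sigma$ is the identity on it by Lemma \ref{count}.

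Suppose that $\sigma$ is the identity on a component, and let $C'$ be an adjacent one. Then $\sigma$ preserves $C'$ and fixes a common node. Counting this node as a marked point raises the weight by $1/2$. So by Lemma \ref{count} $\sigma$ is the identity on $C'$, unless $C'$ has weight at most $3/2$, that is type $(1,0,1)$ or $(0,0,3)$. In the first case $C'$ is a general smooth elliptic tail. In the second it is a nodal elliptic tail, because $\delta\leq 2$. On such a tail $\sigma$ is the identity or the involution. Removing the tails does not disconnect $C$, so this argument reaches every component.
\end{proof}

In a chart, the tail involutions are commuting reflections whose mirrors are the branches of $\Delta$. They generate a normal subgroup $H\subset G$. We can choose coordinates $t_i,z_j$ on $V$ such that the $i$-th involution only changes the sign of $t_i$. In particular $V/H$ is smooth, with coordinates $t_i^2,z_j$.

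\subsection{Locally trivial deformations}
Set $E=T_{\cM}(\Delta)$. The exact sequence in the next proof is Hacking's \cite[Section 5]{Hac}. Our observation is that its last term has no cohomology at all.

\begin{Theorem}\label{loctriv}
If $g+n\geq 4$ then $T_M=q_*E$, and $H^i(M,T_M)\cong H^i(\cM,T_{\cM})$ for every $i$. In particular $H^1(M,T_M)=0$.
\end{Theorem}
\begin{proof}
By Lemma \ref{count}, and Lemma \ref{strata} with $\delta=1$, in any chart $G$ acts faithfully and its only pseudo-reflections are the tail involutions. So $V/H\to V/G$ is \'etale in codimension one, and $T_{V/G}=(T_{V/H})^{G/H}$. As modules over $\cO_{V/H}$ we have
$$T_{V/H}=\langle t_i^{-1}\partial_{t_i},\partial_{z_j}\rangle=T_V(\Delta)^H,\qquad (T_V)^H=\langle t_i\partial_{t_i},\partial_{z_j}\rangle.$$
The first formula gives $T_M=q_*E$. The quotient of the two modules is the sum of the normal bundles of the divisors $\{t_i^2=0\}\subset V/H$, and these pull back to the squares of the normal bundles of the branches of $\Delta$. The normalization of $\Delta$ is the gluing map $\nu:\sM_{1,1}\times\sM_{g-1,n+1}\to\cM$, so taking invariants we get
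$$0\to q_*T_{\cM}\to T_M\to q_*\nu_*(\psi_1^{-2}\boxtimes\psi_{n+1}^{-2})\to 0.$$
By (\ref{wpl}), $\psi_1^{-2}=\cO(-2)$ has no cohomology on $\sM_{1,1}=\cP(4,6)$. By the K\"unneth formula the last term has none either. Finally, $H^1(\cM,T_{\cM})=0$ by Section \ref{zero}.
\end{proof}

\subsection{Deformations of the singularities}
From now on $g+n>4$. Let $S=\Sing(M)$ and $\cS=q^{-1}(S)_{red}$. For an irreducible component $\cZ$ of $\cS$ of codimension two, let $\cZ^0\subset\cZ$ be the dense open substack where the order of the automorphism group is minimal.

In a chart at a point of $\cZ^0$ we have $\cZ\subset V^G$. Decompose $V=V^G\oplus W$ as a representation, so that
\begin{equation}\label{prod}
V/G=V^G\times W/G.
\end{equation}
Since $W/G$ is singular, $\dim W\geq 2$. Therefore $\cZ=V^G$, and $W/G$ is a surface with one singular point. It follows that $\cZ^0$ is smooth and open in $\cS$. We denote its normal bundle in $\cM$ by $N$.

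The first half of the next proof is Schlessinger's argument for the rigidity of quotient singularities \cite{Sch}, see also \cite{Fan}.

\begin{Lemma}\label{symbol}
If $\Exts^1(\Omega_M,\cO_M)$ has a non-zero global section, then for some $\cZ$ and some $k\geq 0$ the vector bundle $N(\Delta)\otimes\det N\otimes\Sym^kN$ has a non-zero section on $\cZ^0$.
\end{Lemma}
\begin{proof}
If $X$ is a normal affine variety with smooth locus $U$, the restriction map
$$\Ext^1(\Omega_X,\cO_X)\to\Ext^1(\Omega_U,\cO_U)=H^1(U,T_U)=H^2_{X\setminus U}(X,T_X)$$
is injective. Indeed, if an extension of $\Omega_X$ by $\cO_X$ retracts onto $\cO$ over $U$, the retraction extends to $X$ by normality. By Theorem \ref{loctriv} we get an inclusion into local cohomology
$$\Exts^1(\Omega_M,\cO_M)\hookrightarrow\mathcal{H}^2_S(T_M)=q_*\mathcal{H}^2_{\cS}(E).$$
Let $s$ be the image of a non-zero section. The complement $\cS'$ in $\cS$ of all the $\cZ^0$ has codimension at least three in the smooth stack $\cM$, so $\mathcal{H}^2_{\cS'}(E)=0$. Hence $s$ is non-zero along some $\cZ^0$.

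In a chart, with coordinates $u,v$ on $W$, a section of $\mathcal{H}^2_{\cZ^0}(E)$ is a finite sum of terms $e_{ab}\,u^{-a-1}v^{-b-1}$, where $a,b\geq 0$ and $e_{ab}$ is a section of $E_{|\cZ^0}$. Those involving only terms with $a+b\leq k$ form the annihilator of $I^{k+1}$, where $I$ is the ideal of $\cZ^0$. This filtration is therefore globally defined, and its $k$-th graded piece is
$$\Exts^2(I^k/I^{k+1},E)\cong E_{|\cZ^0}\otimes\det N\otimes\Sym^kN.$$
For the least $k$ with $I^{k+1}s=0$, the leading term $\bar{s}$ of $s$ is a non-zero section of this bundle.

It remains to see that $\bar{s}$ survives the projection $E_{|\cZ^0}\to N(\Delta)$. The product (\ref{prod}) splits $\Omega_{V/G}$ into two summands. The one coming from $V^G$ is free, so it contributes nothing to $\Exts^1$. Thus $s$, and with it $\bar{s}$, only involves the vector fields $\partial_u,\partial_v$, and these project to a basis of $N$.
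\end{proof}

\begin{Lemma}\label{curve}
Through a general point of $\cZ^0$ there is a map $f:F\to\cZ^0$ from a smooth connected projective curve, with an exact sequence
$$0\to\cO_F\to f^*N\to L\to 0,$$
such that $L$ is a line bundle of negative degree and $f^*\cO(\Delta)$ is either $\cO_F$ or $L$.
\end{Lemma}
\begin{proof}
A general curve $C$ of $\cZ$ has at most two nodes and a non-trivial automorphism. By Lemma \ref{count} it is reducible, since an irreducible curve has weight $g+n>4$. If it had two nodes it would be general of its topological type. Then $G=H$ by Lemma \ref{strata}, and $M$ would be smooth at $C$.

So $C=C_1\cup C_2$ has one node $y$, where $C_i$ is smooth of genus $g_i$ with $n_i$ marked points, and $\cZ$ is the image of a divisor in $\sM_{g_1,n_1+1}\times\sM_{g_2,n_2+1}$. We may assume $g_1+n_1\geq 3$. By Lemma \ref{count} the pointed curve $(C_1,y)$ acquires automorphisms only in codimension at least two. An exchange of the two components requires $n=0$ and $g_1=g_2\geq 3$, and occurs in codimension $3g_1-2>1$. Hence $\Aut(C)=\Aut(C_2,y)$.

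If we replace $(C_1,y)$ by a general pointed curve of the same type, neither this group nor its representation on $V$ changes, so we stay in $\cS$. As $C$ lies on no other component of $\cS$, we stay in $\cZ$. Thus $\cZ$ is the image of $\sM_{g_1,n_1+1}\times\mathcal{D}$ for a divisor $\mathcal{D}\subset\sM_{g_2,n_2+1}$.

Now fix a general point $(C_2,y)$ of $\mathcal{D}$, and then a general curve $(C_1,x_1,\dots,x_{n_1})$. Since $g_1+n_1\geq 3$, the latter is stable, and it has no non-trivial automorphisms by Lemma \ref{count}. Let the attaching point move along $F=C_1$, the corresponding fiber of $\sM_{g_1,n_1+1}\to\sM_{g_1,n_1}$. When it reaches some $x_i$, a rational component carrying $x_i$ appears between $C_1$ and $C_2$.

No automorphism of a curve in this family exchanges $C_1$ and $C_2$. That would force $n\leq 1$ and $g_1=g_2\geq 2$, but then $C_1\not\cong C_2$ by generality. So every member has automorphism group $\Aut(C_2,y)$, and the family defines a map $f:F\to\cZ^0$.

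Along $F$ the normal bundle of $\sM_{g_1,n_1+1}\times\mathcal{D}$ in the product is trivial. By (\ref{psi}), the normal bundle of the gluing map restricts to $L=\omega_F(x_1+\dots+x_{n_1})^\vee$, which has negative degree. This gives the exact sequence. Finally, the only possible elliptic tail in the family is $C_2$. If it is one then $f^*\cO(\Delta)=L$, and otherwise $f(F)$ misses $\Delta$.
\end{proof}

\begin{Theorem}\label{rigid}
If $g+n>4$ then $\oM_{g,n}$ is rigid.
\end{Theorem}
\begin{proof}
On the curves of Lemma \ref{curve}, the bundles $N(\Delta)$ and $\Sym^kN$ are iterated extensions of line bundles of degree at most zero, while $\det N$ has negative degree. So their tensor product has no non-zero sections on these curves. The curves cover a dense subset of $\cZ^0$, hence it has none on $\cZ^0$. By Lemma \ref{symbol} the right term of (\ref{ltg}) vanishes for $X=M$, and by Theorem \ref{loctriv} so does the left term.
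\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Automorphisms of $\oM_{0,n}$ in any characteristic}\label{auto}

Permutations are defined over $K$, and an automorphism is determined by its extension to $\overline{K}$. So to prove Theorem \ref{aut} we may assume that $K$ is algebraically closed, of any characteristic.

Let $\pi_i$ be the map forgetting the $i$-th point. For a set $A$ of four indices, let $c_A:\oM_{0,n}\to\oM_{0,4}\cong\PP^1$ be the cross-ratio, which forgets all the other points. For $2\leq|I|\leq n-2$, let $D_I=D_{I^c}\cong\oM_{0,|I|+1}\times\oM_{0,n-|I|+1}$ be the corresponding boundary divisor.

Following Bruno and Mella we begin with pencils. Over $\mathbb{C}$ the next statement is due to them \cite[Theorem 2]{BM}, and they credit a second proof to J. McKernan and J. Tevelev. We derive it from a computation on a surface, for which we claim no priority.

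\begin{Lemma}\label{pencil}
Every non-constant morphism $f:\oM_{0,n}\to\PP^1$ factors through a cross-ratio.
\end{Lemma}
\begin{proof}
We use induction on $n$, the case $n=4$ being trivial. Let $n\geq 5$, set $L=f^*\cO(1)$, and let $d_i$ be the degree of $L$ on the fibers of $\pi_i$. If some $d_i$ is zero then $f$ is constant on these fibers. Since $\pi_i$ has a section, $f$ factors through $\pi_i$ and we are done. Suppose then that all the $d_i$ are positive.

Let $m_{ijk}\geq 0$ be the degree of $L$ on the curves $\oM_{0,4}\times\{pt\}\subset D_{\{i,j,k\}}$. Fix $i\neq j$ with $d_i\leq d_j$. The fiber of the map forgetting $i$ and $j$ over a smooth curve $(\PP^1,(x_k)_{k\neq i,j})$ is the blow-up of $\PP^1\times\PP^1$ at the points $(x_k,x_k)$. On this surface $L$ has degrees $d_i,d_j$ on the rulings and $m_{ijk}$ on the exceptional curves.

As $L$ is nef, the strict transforms of the rulings and of the diagonal give $m_{ijk}\leq d_i$ and $\sum_km_{ijk}\leq d_i+d_j$. As $L^2=0$, we obtain
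$$2d_id_j=\sum_km_{ijk}^2\leq d_i\sum_km_{ijk}\leq d_i(d_i+d_j)\leq 2d_id_j.$$
So equality holds throughout. Hence all the $d_i$ have the same value $d$, and for given $i,j$ exactly two of the $m_{ijk}$ equal $d$, the others being zero.

Fix $i$, and join two of the other indices $j,k$ by an edge when $m_{ijk}=d$. This graph is a disjoint union of cycles on $n-1\geq 4$ vertices, so it has two disjoint edges $\{j,k\}$ and $\{j',k'\}$. Take a fiber of $\pi_i$ with one end component marked exactly by $j,k$ and another marked exactly by $j',k'$. The degree of $L$ on this fiber is at least $m_{ijk}+m_{ij'k'}=2d>d$, a contradiction.
\end{proof}

The last step is combinatorial, and is close in spirit to the computation of the automorphisms of the boundary complex in \cite{AP}.

\begin{proof}[Proof of Theorem \ref{aut}]
The map $c_A$ sends $D_I$ to a boundary point of $\oM_{0,4}$ if $|A\cap I|=2$, and onto $\oM_{0,4}$ otherwise. Its non-empty fibers on $M_{0,n}$ are irreducible. So for $n\geq 5$ the boundary divisors are exactly the components of the reducible fibers of the cross-ratios. Moreover, $A$ is the union of the pairs $\{i,j\}$ such that $c_A$ is constant on $D_{\{i,j\}}$.

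Let $\phi\in\Aut(\oM_{0,n})$. By Lemma \ref{pencil} we have $c_A\circ\phi=\alpha_A\circ c_{A'}$ for some $A'$ and some $\alpha_A:\PP^1\to\PP^1$. Since $c_A$ has a section, so does $\alpha_A$, which is therefore an isomorphism. Thus $\phi$ permutes the cross-ratio fibrations, and hence the boundary divisors. The number of cross-ratios which are constant on $D_I$ is $\binom{|I|}{2}\binom{n-|I|}{2}$, and this is minimal exactly when $|I|\in\{2,n-2\}$. So $\phi$ permutes the divisors $D_{\{i,j\}}$.

Two of these divisors are disjoint exactly when their pairs share one index. Any $n-1\geq 4$ distinct pairs which meet two by two have an index in common. Therefore $\phi$ permutes the $n$ families $\{D_{\{i,j\}}\}_{j\neq i}$. After composing $\phi$ with a unique element of $S_n$ it preserves each family, and thus each $D_{\{i,j\}}$.

Then $A'=A$ for every $A$, and $\alpha_A$ fixes the three boundary points, so it is the identity. Since the cross-ratios separate the points of $M_{0,n}$, we conclude that $\phi$ is the identity.
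\end{proof}

\begin{thebibliography}{99999}
\bibitem[AP]{AP} \bibaut{A. Abreu, M. Pacini}, \textit{The automorphism group of $M_{0,n}^{\rm trop}$ and $\overline{M}_{0,n}^{\rm trop}$}, J. Combin. Theory Ser. A 154, 2018, 583--597.
\bibitem[ACG]{ACG} \bibaut{E. Arbarello, M. Cornalba, P. Griffiths}, \textit{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.
\bibitem[Ar]{Ar} \bibaut{M. Artin}, \textit{Lectures on deformations of singularities}, Tata Institute, Bombay, 1976.
\bibitem[BM]{BM} \bibaut{A. Bruno, M. Mella}, \textit{The automorphism group of $\overline{M}_{0,n}$}, J. Eur. Math. Soc. 15, 2013, 949--968.
\bibitem[Co]{Co} \bibaut{M. Cornalba}, \textit{On the locus of curves with automorphisms}, Ann. Mat. Pura Appl. 149, 1987, 135--151.
\bibitem[DM]{DM} \bibaut{P. Deligne, D. Mumford}, \textit{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36, 1969, 75--109.
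\bibitem[Fan]{Fan} \bibaut{B. Fantechi}, \textit{Deformation of Hilbert schemes of points on a surface}, Compositio Math. 98, 1995, 205--217.
\bibitem[FM]{FM} \bibaut{B. Fantechi, A. Massarenti}, \textit{On the rigidity of moduli of curves in arbitrary characteristic}, Int. Math. Res. Not., 2017, \arXiv{1407.2284}.
\bibitem[FM2]{FM2} \bibaut{B. Fantechi, A. Massarenti}, \textit{On the rigidity of moduli of weighted pointed stable curves}, \arXiv{1701.05861}.
\bibitem[Hac]{Hac} \bibaut{P. Hacking}, \textit{The moduli space of curves is rigid}, Algebra Number Theory 2, 2008, 809--818.
\bibitem[HM]{HM} \bibaut{J. Harris, D. Mumford}, \textit{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67, 1982, 23--88.
\bibitem[Kn]{Kn} \bibaut{F. F. Knudsen}, \textit{The projectivity of the moduli space of stable curves II, III}, Math. Scand. 52, 1983, 161--199, 200--212.
\bibitem[Le]{Le} \bibaut{Y.-P. Lee}, \textit{A formula for Euler characteristics of tautological line bundles on the Deligne--Mumford moduli spaces}, Int. Math. Res. Not., 1997, 393--400.
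\bibitem[Ma]{Ma} \bibaut{A. Massarenti}, \textit{The automorphism group of $\overline{M}_{g,n}$}, J. London Math. Soc. 89, 2014, 131--150.
\bibitem[OS]{OS} \bibaut{S. Okawa, T. Sano}, \textit{Noncommutative rigidity of the moduli stack of stable pointed curves}, \arXiv{1412.7060}.
\bibitem[Pi]{Pi} \bibaut{H. Pinkham}, \textit{Deformations of algebraic varieties with $\mathbb{G}_m$ action}, Ast\'erisque 20, 1974.
\bibitem[Sch]{Sch} \bibaut{M. Schlessinger}, \textit{Rigidity of quotient singularities}, Invent. Math. 14, 1971, 17--26.
\bibitem[Wa]{Wa} \bibaut{J. Wahl}, \textit{Smoothings of normal surface singularities}, Topology 20, 1981, 219--246.
\end{thebibliography}

\end{document}
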